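\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Real plane curves tangent to given lines and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real enumerative geometry, Zeuthen numbers, characteristic
numbers, real rational functions}

\begin{abstract}
We prove that the real Zeuthen problem for plane curves of degree $d$
and $l$ tangent lines is maximal whenever $l\le d$: the points and the
lines can be chosen so that all $(2d-2)^l$ solutions are real. This was
known for one line (Ronga) and for two lines (Bertrand). More generally,
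the lines may be replaced by curves of any degrees whose sum is at most
$d$. The proof makes all the solutions converge to a single reducible
curve, near which the tangency conditions become independent of each
other.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge 2$, and put $N=d(d+3)/2$. Consider $l\ge 1$ lines
and $N-l$ points in $\CC P^2$. If they are generic, finitely many
non-singular curves of degree $d$ pass through the points and are
tangent to the lines. The number of these curves is called a
\textbf{Zeuthen number}, or a \textbf{characteristic number}. It is
equal to $(2d-2)^l$ as long as $l\le 2d-2$ (see \cite{Al}). One defines
in the same way the characteristic numbers for tangency to $l$ generic
curves of given degrees $e_1,\ldots,e_l$.

When the constraints are real, the number of real solutions varies with
their position. An enumerative problem is called \textbf{maximal} if
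there is a generic real configuration for which every complex solution
is real. The question of how many solutions can be real was put forward
by Fulton \cite[p.~55]{Fu1}. Schubert problems on Grassmannians are
maximal \cite{Va}, and so is the problem of the $3264$ conics tangent to
five conics \cite{RTV}. By contrast, Klein \cite{Kl} showed that the
inflection points of a non-singular plane curve of degree at least $3$
are never all real. For Zeuthen's problem in arbitrary degree, the
following was known.

\begin{thm}[Ronga \cite{Ro} for $l=1$, Bertrand \cite{Be} for $l=2$]
The real Zeuthen problem with one or two lines is maximal in every
degree $d\ge 2$.
\end{thm}

Bertrand's proof is tropical. It takes the lines to be toric divisors of
the plane, so this method can treat at most three of them. A tropical
approach to arbitrarily many tangency conditions was developed in
\cite{BBM} for rational curves. To our knowledge, maximality of
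Zeuthen's problem for non-singular curves of degree $d\ge3$ was open for
every $l\ge 3$. Our main result is the following.

\begin{mainthm}\label{main}
Let $d\ge 2$, and let $e_1,\ldots,e_l$ be positive integers such that
$$e_1+\cdots+e_l\le d.$$
There is a non-empty open set of configurations, made of $N-l$ real
points and of non-singular real curves $E_1,\ldots,E_l$ of degrees
$e_1,\ldots,e_l$, with the following property. Exactly
$$\prod_{j=1}^l e_j(2d+e_j-3)$$
complex curves of degree $d$ pass through the points and are tangent to
$E_1,\ldots,E_l$, and all of them are real and non-singular.
\end{mainthm}

An open set of real configurations is Zariski dense, so it contains
generic ones. Taking all $e_j$ equal to $1$, we obtain maximality for
any number of lines once the degree is large enough.

\begin{maincor}\label{lines}
The real Zeuthen problem with $l$ lines is maximal in every degree
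$d\ge\max(l,2)$.
\end{maincor}

For instance, the $64$ cubics through $6$ points and tangent to $3$
lines can all be real. So can the $1296$ quartics through $10$ points
and tangent to $4$ lines, and the $196$ quartics through $12$ points and
tangent to $2$ conics.

The lines used for Corollary \ref{lines} are in convex position. In
about twice the degree, they can be prescribed in advance.

\begin{mainthm}\label{prescribed}
Let $l\ge 3$ distinct real lines be given, no three of them concurrent,
and let $d\ge 2l-3$. There is a non-empty open set of configurations of
$N-l$ real points for which exactly $(2d-2)^l$ curves of degree $d$ pass
through the points and are tangent to the lines, all of them real and
non-singular.
\end{mainthm}

At the other extreme, we show in Proposition \ref{none} that for
$l\le d$ lines there may be no real solution at all.

\vspace{1ex}
Let us describe the strategy. With a single line, the curves through the
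points form a pencil, and the problem is to count the real critical
values of a rational function on the line. This is the setting of
\cite{Ro}. With several tangency conditions, one has to intersect
several discriminant hypersurfaces. We place the points so that all the
solutions lie near one nodal curve which contains $E_1,\ldots,E_l$.
After a rescaling, each discriminant depends in the limit on its own
coordinate only (Proposition \ref{separation}). It then suffices to find
on each $E_j$ a rational function whose critical points are all real.

These functions cannot be chosen independently, since they share a pole
at each point of $E_i\cap E_j$. This imposes one sign condition at each
such point (Proposition \ref{gluing}). All these conditions hold when
the $E_j$ are close to unions of tangent lines to a parabola. Lines in
convex position already play a central role in \cite{RTV}, and we pass
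from lines to curves by the classical method of small perturbations (see
\cite{Br}).

The bound in Theorem \ref{main} is the natural limit of this method,
since the nodal curve has degree $d$. We do not decide whether Zeuthen's
problem is maximal for $l>d\ge 3$.

\tableofcontents

\section{Convention}

We denote by $V_d$ the vector space of complex ternary forms of degree
$d$, which has dimension $N+1$. Using affine coordinates $(x,y)$, we
identify it with the space of polynomials of degree at most $d$. A form
and the curve it defines in $\CC P^2$ are denoted by the same letter. A
curve is \textbf{nodal} if all its singular points, if any, are ordinary
double points.

A form $F$ is \textbf{tangent} to a non-singular curve $E$ if its
restriction to $E$ has a multiple zero or vanishes identically. We put
$$m(d,e)=e(2d+e-3).$$

A non-constant real rational function $f$ on a non-singular real curve
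is called \textbf{split} if all the poles of $f$ and all the zeros of
$df$ are real and simple. The zeros of $df$ are the critical points of
$f$.

Let $E$ be a non-singular real plane curve of degree $e$, and let $G$
and $P$ be real forms of the same degree $k$. We say that the pair
$(G,P)$ is \textbf{split on} $E$ if $P$ has $ke$ distinct real zeros on
$E$, the form $G$ vanishes at none of them, and the function $G/P$ is
split on $E$.

\section{Standard facts about plane curves}

\subsection{Tangency}

By the Riemann--Hurwitz formula, a function with $n$ poles, all simple,
on a curve of genus $g$ has $2n+2g-2$ critical points counted with
multiplicity. For $n=ke$ and a non-singular plane curve of degree $e$,
this number is $m(k,e)$.

\begin{lemma}\label{discriminant}
Let $E$ be a non-singular curve of degree $e$, and let $d\ge2$. The
forms $F\in V_d$ tangent to $E$ are the zeros of an irreducible
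homogeneous polynomial $D_E$ of degree $m(d,e)$. The value $D_E(F)$ only
depends on the restriction of $F$ to $E$. Up to a scalar, $D_E$ depends
continuously on $E$, and is real if $E$ is real.
\end{lemma}

\begin{proof}
The forms of degree $d$ embed $E$ as a curve of degree $de\ge 2$. The
dual variety of a non-singular irreducible curve of degree $n\ge2$ and
genus $g$ is an irreducible hypersurface of degree $2n+2g-2$ (see
\cite[Chapters 1 and 2]{GKZ}). This gives every assertion except
continuity.

Let $E_k$ converge to $E$, and let $D\neq0$ be a limit of suitably
scaled polynomials $D_{E_k}$. Tangency at a given point consists of two
independent linear conditions, which vary continuously with the point
and the curve. Hence each form tangent to $E$ is a limit of forms
tangent to $E_k$. So $D$ is divisible by $D_E$, and they have the same
degree.
\end{proof}

\subsection{Small perturbations}

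\begin{lemma}\label{interpolation}
Let $C_1,\ldots,C_r$ be non-singular real curves whose union is a nodal
curve of degree $e$, with all its nodes in $\RR^2$. Then there is a real
polynomial of degree at most $e$ taking any prescribed real values at
the nodes.
\end{lemma}

\begin{proof}
Let $p=(x_p,y_p)$ be a point of $C_i\cap C_j$, and write
$$C_i=a\,(x-x_p)+b\,(y-y_p),\qquad C_j=a'(x-x_p)+b'(y-y_p),$$
where $a,b$ are real polynomials of degree less than $\deg C_i$, and
$a',b'$ are real polynomials of degree less than $\deg C_j$. The
polynomial $ab'-a'b$ is non-zero at $p$ by transversality, and vanishes
at the other points of $C_i\cap C_j$. Its product with
$\prod_{k\ne i,j}C_k$ vanishes at all the nodes except $p$.
\end{proof}

\begin{lemma}\label{smoothing}
Let $A\in V_d$ be nodal, and let $G\in V_d$ vanish at no node of $A$.
Then $A+\eps G'$ is non-singular for all $G'$ close enough to $G$ and
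all $\eps\ne 0$ small enough.
\end{lemma}

\begin{proof}
Otherwise there are $G_k\to G$, non-zero numbers $\eps_k\to0$, and
singular points $q_k$ of $A+\eps_kG_k$ converging to a point $q$. This
point is a node of $A$, hence a non-degenerate critical point of $A/G$.
For large $k$, the function $A/G_k$ therefore has a single critical
point in a fixed neighborhood of $q$. That point is $q$ itself, with
value $0$. But $q_k$ is a critical point with value $-\eps_k$, a
contradiction.
\end{proof}

\section{Separation of the tangency conditions}\label{sec:separation}

In this section and the next one, $E_1,\ldots,E_l$ are non-singular real
curves of degrees $e_1,\ldots,e_l$ such that $E=E_1\cdots E_l$ is nodal.
We put $e=e_1+\cdots+e_l$, and we assume that $d\ge\max(e,2)$.

\begin{prop}\label{separation}
Suppose that there are real forms $G,P_1,\ldots,P_l$ of degree $d$ such
that, for every $j$,
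\begin{itemize}
\item[(a)] $P_j$ is divisible by $E_i$ for all $i\ne j$;
\item[(b)] the pair $(G,P_j)$ is split on $E_j$.
\end{itemize}
Then there are $N-l$ real points such that exactly $\prod_j m(d,e_j)$
curves of degree $d$ pass through them and are tangent to
$E_1,\ldots,E_l$, all of them real and non-singular. This remains true
after any small enough real perturbation of the points and of the curves
$E_j$.
\end{prop}

\begin{proof}
We write $m_j=m(d,e_j)$ and $D_j=D_{E_j}$.

\vspace{1ex}
\textbf{Step 1: the critical values.}
Condition (b) is open in the real form $G$. If $q$ is a critical point
of $G/P_j$ on $E_j$, the corresponding critical value is an analytic
function of $G$, whose derivative in the direction $G'$ is
$(G'/P_j)(q)$. These linear forms in $G'$ are distinct for distinct
points $q$. After perturbing $G$, we may thus assume that $G/P_j$ has
$m_j$ distinct critical values on $E_j$, for every $j$. We denote by
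$\Gamma_j\subset\RR$ the set of these values, and we put
$$\Gamma=\Gamma_1\times\cdots\times\Gamma_l,\qquad
G_c=G-\sum_{j=1}^lc_jP_j\quad\text{for } c\in\CC^l.$$

The form $G-c_jP_j$ is tangent to $E_j$ if and only if
$c_j\in\Gamma_j$. Hence $D_j(G-c_jP_j)$, which has degree at most $m_j$
in $c_j$, has a simple root at each point of $\Gamma_j$. By (a), the
forms $G_c$ and $G-c_jP_j$ agree on $E_j$. It follows that the solutions
of the system
\begin{equation}\label{limit}
D_j(G_c)=0,\qquad j=1,\ldots,l,
\end{equation}
are the points of $\Gamma$, and that its Jacobian matrix is diagonal and
invertible at each of them.

\vspace{1ex}
\textbf{Step 2: the limit linear system.}
If $d=e$, put $R=1$ and $Z'=\emptyset$. If $d>e$, choose a non-singular
real curve $R$ of degree $d-e$ with non-empty real part, such that $RE$
is nodal and $R$ avoids the finitely many zeros on $E$ of the forms
$G_c$, $c\in\Gamma$. A general real form which changes sign on $\RR^2$
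has these properties. The real points of $R$ are Zariski dense in $R$.
So there is a set $Z'$ of $\dim V_{d-e}-1$ real points of
$R\setminus E$ such that $R$ is the only curve of degree $d-e$ through
$Z'$. These points impose independent conditions on $V_{d-e}$. By adding
a real multiple of $E$ to each $P_j$, which changes nothing on $E$, we
may assume that all the $P_j$ vanish on $Z'$.

Put $A=RE$. At a node of $E$ all the $P_j$ vanish, and $G$ does not by
(b). Together with the choice of $R$, this shows that
\begin{equation}\label{nonvanishing}
\text{for } c\in\Gamma,\ \text{the form $G_c$ vanishes at no node of $A$.}
\end{equation}

Let $Z$ be the union over $j$ of the sets $P_j\cap E_j$. We claim that
the space $W_0$ of forms of degree $d$ vanishing on $Z\cup Z'$ has basis
$A,P_1,\ldots,P_l$. These forms belong to $W_0$, and restricting to each
$E_j$ shows that they are independent. Now let $F\in W_0$. The function
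$F/P_j$ has no pole on $E_j$, so it is equal there to a constant $a_j$.
Then $F-\sum a_jP_j$ is divisible by $E$. The quotient vanishes on $Z'$,
so it is proportional to $R$. This proves the claim.

Since $W_0$ has codimension $N-l$ in $V_d$, we can select $N-l$ points
$p_1,\ldots,p_{N-l}$ in $Z\cup Z'$ which impose independent conditions
and cut out $W_0$.

\vspace{1ex}
\textbf{Step 3: moving the points.}
Each $p_k$ is either a non-singular real point of $A$ or a node with two
real branches. Hence, in an affine chart, $A$ takes both signs in every
real neighborhood of $p_k$. For small $\eps>0$ we can therefore choose
real points $p_k^\eps$ on the curve $A+\eps G$ which tend to $p_k$ as
$\eps\to0$.

For small $\eps$ these points still impose independent conditions. The
space $W_\eps$ of forms vanishing at them converges to $W_0$, and it
contains $A+\eps G$. So it has a real basis
$$A+\eps G,\ P_1^\eps,\ \ldots,\ P_l^\eps
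\qquad\text{with } P_j^\eps\to P_j .$$
Consider the elements
$$F_c=A+\eps G_c^\eps,\qquad G_c^\eps=G-\sum_{j=1}^lc_jP_j^\eps,$$
of $W_\eps$. Distinct values of $c$ give distinct curves. Since $A$
vanishes on $E_j$, we have $D_j(F_c)=\eps^{m_j}D_j(G_c^\eps)$. Thus
$F_c$ is tangent to all the $E_j$ if and only if
\begin{equation}\label{perturbed}
D_j(G_c^\eps)=0,\qquad j=1,\ldots,l.
\end{equation}

The real system (\ref{perturbed}) converges to (\ref{limit}) as
$\eps\to0$. For small $\eps$, it therefore has a non-degenerate real
solution near each point of $\Gamma$. The corresponding curves $F_c$ are
non-singular by (\ref{nonvanishing}) and Lemma \ref{smoothing}.

We have found $m_1\cdots m_l$ isolated common zeros of $D_1,\ldots,D_l$
in $\PP(W_\eps)$. By the refined B\'ezout theorem
\cite[Example 12.3.1]{Fu2}, the degrees of the irreducible components of
the common zero set add up to at most $m_1\cdots m_l$. So there is no
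other solution.

Finally, fix $\eps$ and perturb the points and the curves $E_j$. The
linear system and the polynomials $D_j$ vary continuously. Our solutions
are non-degenerate, so they persist and remain real and non-singular,
and B\'ezout's theorem applies again.
\end{proof}

\section{Functions with real critical points}

We now look for forms $G,P_1,\ldots,P_l$ as above. Condition (a) forces
$G/P_j$ to have a pole at each point where $E_j$ meets another curve
$E_i$. We start from functions without these poles, and add the poles
with small residues.

\subsection{Adding small poles}

\begin{lemma}\label{poles}
Let $f$ be a split function on a non-singular real curve, and let
$q_1,\ldots,q_r$ be distinct real points which are neither poles nor
critical points of $f$. Let $h$ be a real rational function with at most
simple poles at the $q_k$ and at the poles of $f$, and with no other
pole. Suppose that, in a real local coordinate $u$ centered at $q_k$,
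$$f=f(q_k)+\alpha_ku+O(u^2),\qquad h=\frac{\beta_k}{u}+O(1),
\qquad\text{with }\alpha_k\beta_k>0 .$$
Then for $\eta>0$ small enough, $f+\eta h$ is split, and its poles are
those of $f$ together with $q_1,\ldots,q_r$.
\end{lemma}

\begin{proof}
The statement about poles is clear. By the Riemann--Hurwitz formula,
$f+\eta h$ has $2r$ more critical points than $f$. Each critical point
of $f$ deforms to a simple real critical point of $f+\eta h$. Near
$q_k$, the substitution $u=\sqrt\eta\,w$ gives
$$\frac{u^2}{\eta}\,\frac{d}{du}(f+\eta h)
=\alpha_kw^2-\beta_k+O(\sqrt\eta),$$
uniformly for $w$ in compact subsets of $\CC$. Since
$\alpha_k\beta_k>0$, we get two simple real critical points near $q_k$.
This accounts for all the critical points.
\end{proof}

\begin{exa}\label{phi}
Let $z_1,\ldots,z_n$ be distinct real numbers. Apply Lemma \ref{poles}
on $\CC P^1$ to $f=1/(s-z_1)$, which has no critical point and has
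negative derivative. We see that
$$\varphi(s)=\frac1{s-z_1}-\eta\sum_{k=2}^n\frac1{s-z_k}$$
is split for small $\eta>0$. Moreover, given a finite subset of
$\RR\setminus\{z_1,\ldots,z_n\}$, we have $\varphi'<0$ on this subset
when $\eta$ is small enough.
\end{exa}

\subsection{The sign condition}

A point of $E_i\cap E_j$ carries a small pole on each of the two curves,
and both residues are governed by the single value of $G$ at this point.
The next proposition tells when both can have the right sign.

\begin{prop}\label{gluing}
Suppose that all the nodes of $E$ lie in $\RR^2$. For each $j$, let
$(Q_j,M_j)$ be a pair of real forms of degree $d-e+e_j$ which is split
on $E_j$, and such that $M_j$ vanishes at no node of $E$ lying on $E_j$.
Put
$$f_j=Q_j/M_j,\qquad \omega_j=M_j\,df_j\wedge dE_j .$$
Suppose that at each point of $E_i\cap E_j$, $i\neq j$, the $2$-forms
$\omega_i$ and $\omega_j$ are non-zero and define opposite orientations
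of $\RR^2$. Then there are forms $G,P_1,\ldots,P_l$ satisfying the
hypotheses of Proposition \ref{separation}.
\end{prop}

\begin{proof}
Let $p\in E_i\cap E_j$. We use $u=E_i$ and $v=E_j$ as local coordinates
at $p$. The polynomial $K=E/(E_iE_j)$ does not vanish at $p$. We have
$$\omega_j=M_j\frac{\partial f_j}{\partial u}\,du\wedge dv,\qquad
\omega_i=-M_i\frac{\partial f_i}{\partial v}\,du\wedge dv .$$
So $M_j\,\partial f_j/\partial u$ and $M_i\,\partial f_i/\partial v$ are
non-zero and have the same sign at $p$. By Lemma \ref{interpolation},
there is a real form $B\in V_d$ such that $B/K$ has this common sign at
$p$, for every node $p$ of $E$. We put
$$P_j=\frac{E}{E_j}\,M_j,\qquad G=\sum_{j=1}^l\frac{E}{E_j}\,Q_j+\eta B .$$

Condition (a) holds. The zeros of $P_j$ on $E_j$ are those of $M_j$ and
the nodes of $E$ on $E_j$, so they are $de_j$ distinct real points. On
$E_j$ we have
$$\frac{G}{P_j}=f_j+\eta\,\frac{B}{P_j}.$$
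Near $p$, the function $u$ is a coordinate on $E_j$, and
$B/P_j=B/(uKM_j)$. In the notation of Lemma \ref{poles}, this gives
$$\alpha\beta=\frac{\partial f_j}{\partial u}(p)\cdot
\frac{B(p)}{K(p)M_j(p)}>0 .$$
The same computation applies on $E_i$ with the coordinate $v$. By Lemma
\ref{poles}, condition (b) holds for all $j$ when $\eta>0$ is small
enough.
\end{proof}

\section{End of the proofs}

By Propositions \ref{separation} and \ref{gluing}, it remains to
construct curves $E_j$ and pairs $(Q_j,M_j)$ which satisfy the
hypotheses of Proposition \ref{gluing}.

\subsection{Tangent lines to a parabola}\label{parabola}

For $t\in\RR$, the line
$$L_t=y-tx+t^2$$
is tangent to the parabola $x^2=4y$ at $(2t,t^2)$. In the classical
Darboux coordinates $x=s+s'$, $y=ss'$, we have $L_t=(s-t)(s'-t)$. The
line $L_t$ is parametrized by $s\in\CC P^1$, with $s'=t$. For
$t\ne t'$, the lines $L_t$ and $L_{t'}$ meet at the point of $\RR^2$
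where $\{s,s'\}=\{t,t'\}$, and $(s,s')$ are real local coordinates
there. No three of these lines are concurrent.

If $w$ is a monic polynomial with simple real roots, then $w(s)w(s')$ is
the product of the lines $L_t$ over the roots $t$ of $w$. We will also
use the identity
\begin{equation}\label{fraction}
\frac1{s-t}+\frac1{s'-t}=\frac{x-2t}{L_t}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We first construct the data on unions of lines, and then smooth these
unions.

\vspace{1ex}
\textbf{Step 1: the lines and the functions.}
Let $e=e_1+\cdots+e_l$, and choose real numbers
$$\tau_1<t_1<\tau_2<t_2<\cdots<\tau_e<t_e .$$
Let $\rho$ be a monic polynomial of degree $d-e$ whose roots are real,
simple, and smaller than $\tau_1$. Partition $\{1,\ldots,e\}$ into sets
$I_1,\ldots,I_l$ of sizes $e_1,\ldots,e_l$, and put
$$w_j(s)=\prod_{a\in I_j}(s-t_a),\qquad
\mu_j(s)=\rho(s)\prod_{a\in I_j}(s-\tau_a).$$
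The polynomial $\mu_j$ has degree $n_j=d-e+e_j$. We have $\rho(t_a)>0$,
$t_a-\tau_a>0$, and $(t_a-\tau_b)(t_a-t_b)>0$ for $a\ne b$. Therefore
\begin{equation}\label{signs}
\mu_j(t_a)\,w_j'(t_a)>0\quad\text{for }a\in I_j,\qquad
\mu_j(t_b)\,w_j(t_b)>0\quad\text{for }b\notin I_j .
\end{equation}

By Example \ref{phi}, there is a split function $\varphi_j$ on $\CC P^1$
whose poles are the roots of $\mu_j$, and such that $\varphi_j'(t_b)<0$
for all $b=1,\ldots,e$. We define
$$E_j^0=w_j(s)w_j(s'),\qquad M_j=\mu_j(s)\mu_j(s'),\qquad
f_j=\varphi_j(s)+\varphi_j(s').$$
The curve $E_j^0$ is the union of the lines $L_{t_a}$ with $a\in I_j$.
The form $M_j$ has degree $n_j$, and vanishes at none of the points
$L_{t_a}\cap L_{t_b}$. By (\ref{fraction}), we have $f_j=Q_j/M_j$ for a
real form $Q_j$ of degree $n_j$. On the line $L_{t_a}$, the function
$f_j$ is equal to $\varphi_j(s)+\varphi_j(t_a)$. Hence $(Q_j,M_j)$ is
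split on each line of $E_j^0$.

\vspace{1ex}
\textbf{Step 2: the sign condition.}
Let $a\in I_j$ and $b\in I_i$ with $i\ne j$. At the point
$L_{t_a}\cap L_{t_b}$, take local coordinates $s$ near $t_b$ and $s'$
near $t_a$. At this point $dE_j^0=w_j(t_b)w_j'(t_a)\,ds'$, so
$$M_j\,df_j\wedge dE_j^0=
\varphi_j'(t_b)\cdot\mu_j(t_b)w_j(t_b)\cdot\mu_j(t_a)w_j'(t_a)\
ds\wedge ds'.$$
By (\ref{signs}), this is a negative multiple of $ds\wedge ds'$.
Exchanging the roles of $i$ and $j$ shows that $M_i\,df_i\wedge dE_i^0$
is a negative multiple of $ds'\wedge ds$. The two orientations are
opposite.

\vspace{1ex}
\textbf{Step 3: smoothing.}
If $e_j=1$, we take $E_j=E_j^0$. Suppose that $e_j\ge2$, and let
$p=L_{t_a}\cap L_{t_b}$ be a node of $E_j^0$. In the coordinates
$u=L_{t_a}$ and $v=L_{t_b}$, write
$$E_j^0=uvK,\qquad f_j=f_j(p)+\alpha u+\alpha'v+\cdots.$$
Here $K(p)\neq0$. We also have $\alpha\alpha'\ne0$, since $\varphi_j'$
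vanishes neither at $t_a$ nor at $t_b$. By Lemma \ref{interpolation},
there is a real form $B_j$ of degree $e_j$ such that, at every node $p$
of $E_j^0$, the number $\beta=B_j(p)/K(p)$ satisfies
$\alpha\alpha'\beta>0$. We put
$$E_j=E_j^0-\kappa B_j$$
with $\kappa>0$ small. This curve is non-singular by Lemma
\ref{smoothing}.

Let us check that $(Q_j,M_j)$ is split on $E_j$. The form $M_j$ has
$n_je_j$ simple real zeros on $E_j^0$, all at non-singular points where
$Q_j\ne0$. The same is thus true on $E_j$. Hence the number of critical
points of $f_j$ on $E_j$, counted with multiplicity, is
$$m(n_j,e_j)=e_j(2n_j-2)+2\binom{e_j}{2}.$$
Each line of $E_j^0$ carries $2n_j-2$ simple real critical points of
$f_j$. None of them is a node of $E_j^0$, so they deform to simple real
critical points on $E_j$.

Near a node $p$ of $E_j^0$, put $u=\sqrt\kappa\,U$ and
$v=\sqrt\kappa\,V$. As $\kappa\to0$, the curve $E_j$ converges to the
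hyperbola $UV=\beta$, and the function $(f_j-f_j(p))/\sqrt\kappa$
converges to
$$\alpha U+\alpha'V=\alpha U+\frac{\alpha'\beta}{U}.$$
This limit has two simple real critical points, because
$\alpha\alpha'\beta>0$. So each of the $\binom{e_j}{2}$ nodes gives two
simple real critical points of $f_j$ on $E_j$. We have found all the
critical points, and $(Q_j,M_j)$ is split on $E_j$.

Finally, for $i\ne j$ the curves $E_i^0$ and $E_j^0$ meet transversally
in $e_ie_j$ points of $\RR^2$. For small $\kappa$, the points of
$E_i\cap E_j$ are real, transverse, and close to these. Hence
$E_1\cdots E_l$ is nodal, $M_i$ and $M_j$ do not vanish on
$E_i\cap E_j$, and the sign condition of Step 2 still holds. All the
hypotheses of Proposition \ref{gluing} are satisfied, and Theorem
\ref{main} follows from Proposition \ref{separation}. \qed

\subsection{Proof of Theorem \ref{prescribed}}

Choose real affine coordinates in which the given lines are
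$E_j=y-a_jx-b_j$ and all their intersection points lie in $\RR^2$. Put
$n=d-l+1$, so that $n\ge l-2\ge1$.

The $l-1$ points $E_i\cap E_j$ on a line $E_j$ have distinct abscissas.
Any signs at these abscissas can be realized with at most $l-2$ sign
changes. So there is a polynomial $M_j(x)$ of degree $n$, with $n$
simple real roots, which is positive at $E_i\cap E_j$ for $i<j$ and
negative there for $i>j$. The roots which are not needed for sign
changes are placed to the right of all these abscissas.

By Example \ref{phi}, there is a split function $f_j(x)$ whose poles are
the roots of $M_j$, and such that $f_j'<0$ at all the points
$E_i\cap E_j$. With $Q_j=f_jM_j$, the pair $(Q_j,M_j)$ of forms of
degree $n$ is split on $E_j$, and
$$\omega_j=M_jf_j'\,dx\wedge dy .$$
At $E_i\cap E_j$ we have $M_iM_j<0$ and $f_i'f_j'>0$. So Propositions
\ref{gluing} and \ref{separation} apply. \qed

\section{Examples}

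For lines tangent to a parabola, one can write down directly forms which
satisfy the hypotheses of Proposition \ref{separation}.

\begin{exa}\label{explicit}
Let $w$ be a monic polynomial with $d$ simple real roots
$t_1,\ldots,t_d$, and let $E_j=L_{t_j}$ for $j=1,\ldots,l$, where
$l\le d$. In the notation of Section \ref{parabola}, put
$$P_j=(x-2t_j)\prod_{a\ne j}L_{t_a},\qquad
G=(1+\eta)\sum_{b=1}^d\ \prod_{a\ne b}L_{t_a}\ -\ \eta\,w'(s)w'(s').$$
On $E_j$ we have $P_j=w'(t_j)w(s)$, and
\begin{equation}\label{restriction}
\frac{G}{P_j}=\frac1{s-t_j}-\eta\sum_{a\ne j}\frac1{s-t_a}.
\end{equation}
By Example \ref{phi}, conditions (a) and (b) hold for small $\eta>0$.
This gives a shorter route to Corollary \ref{lines}.

When $l=d$, the set $Z$ consists of the $\binom d2$ intersection points
of the lines and of their $d$ points of contact with the parabola. These
are exactly $N-d$ points. Moving them slightly, as in the proof of
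Proposition \ref{separation}, produces $(2d-2)^d$ real curves, all close
to the union of the lines. For $d=3$, the six points lie near the
vertices of a triangle and near the three points where its sides,
extended to lines, touch the parabola.
\end{exa}

The same formulas, with another value of $\eta$, show that the number of
real solutions has no positive lower bound.

\begin{prop}\label{none}
Let $d\ge 2$ and $1\le l\le d$. There is a non-empty open set of
configurations of $l$ real lines and $N-l$ real points such that no real
curve of degree $d$ passes through the points and is tangent to the
lines.
\end{prop}

\begin{proof}
Take $\eta=-1$ in Example \ref{explicit}. By (\ref{restriction}), we
have $G/P_j=w'/w$ on $E_j$. This function takes every value of
$\RR P^1$ at $d$ distinct real points. So no non-zero real combination
of $G$ and $P_j$ is tangent to $E_j$.

Construct $A$, the points $p_k^\eps$ and the forms $P_j^\eps$ as in
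Steps 2 and 3 of the proof of Proposition \ref{separation}, omitting the
condition on $R$ which involves $\Gamma$. This construction only uses
(a) and the fact that $P_j$ has $d$ distinct real zeros on $E_j$. The
real curves through the points $p_k^\eps$ are
$$c_0(A+\eps G)-\eps\sum_{i=1}^lc_iP_i^\eps,\qquad
[c_0:\cdots:c_l]\in\RR P^l .$$
Such a curve is tangent to $E_j$ if and only if
$D_{E_j}(c_0G-\sum_ic_iP_i^\eps)=0$. As $\eps\to0$, this equation
converges to $D_{E_j}(c_0G-c_jP_j)=0$, which over $\RR$ forces
$c_0=c_j=0$. The limit system therefore has no solution in $\RR P^l$. By
compactness, there is no real solution for small $\eps$, nor for any
nearby configuration.
\end{proof}

\begin{thebibliography}{BBM14}

\bibitem[Alu92]{Al}
P.~Aluffi, \emph{Two characteristic numbers for smooth plane curves of
any degree}, Trans. Amer. Math. Soc. \textbf{329} (1992), 73--96.

\bibitem[Ber08]{Be}
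B.~Bertrand, \emph{Real Zeuthen numbers for two lines}, Int. Math. Res.
Not. (2008); arXiv:0710.1095.

\bibitem[BBM14]{BBM}
B.~Bertrand, E.~Brugall\'e, and G.~Mikhalkin, \emph{Genus 0
characteristic numbers of the tropical projective plane}, Compos. Math.
\textbf{150} (2014), 46--104.

\bibitem[Bru21]{Br}
L.~Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana
algebrica reale}, Rend. Accad. Lincei (5) \textbf{30} (1921), 375--379.

\bibitem[Ful84]{Fu1}
W.~Fulton, \emph{Introduction to intersection theory in algebraic
geometry}, CBMS Regional Conference Series in Mathematics 54, Amer.
Math. Soc., 1984.

\bibitem[Ful98]{Fu2}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[Kle76]{Kl}
F.~Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer
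algebraischen Curve}, Math. Ann. \textbf{10} (1876), 199--209.

\bibitem[Ron00]{Ro}
F.~Ronga, \emph{A real Riemann--Hurwitz theorem}, Bol. Soc. Brasil. Mat.
(N.S.) \textbf{31} (2000), 175--187.

\bibitem[RTV97]{RTV}
F.~Ronga, A.~Tognoli, and T.~Vust, \emph{The number of conics tangent to
five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid
\textbf{10} (1997), 391--421.

\bibitem[Vak06]{Va}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164}
(2006), 489--512.

\end{thebibliography}

\end{document}
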